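\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbf F}
\newcommand{\Lb}{\mathbf L}
\newcommand{\LCF}{\mathsf{LCF}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cas}[2]{\text{case }#1\text{ of }\{#2\}}
\newcommand{\Test}{\mathrm{Test}}

\title{Chains of sequential functionals with bounded left nesting\\ have sequential limits at all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that, at every finite type, an increasing sequence of sequential functionals has a sequential pointwise limit if and only if it can be computed by procedures whose left nesting stays bounded at each input. Normann's theorem for the types $(\iota\to\iota)^n\to\iota$ is a special case. We also prove that every bounded set of sequential functionals has a least sequential upper bound, solving a problem of Normann and Sazonov. We determine exactly when the functionals with a fixed left bound form a \emph{dcpo}, and we show that having a sequential limit is not a Borel property.

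The main tool is a normal form theorem, valid at all types, that bounds the size of an evaluation in terms of its left nesting.
\end{abstract}

\section{Introduction}

Scott's calculus $\LCF$ \cite{Scott} has two canonical fully abstract models. The first, due to Milner \cite{Milner}, is made of directed complete partial orderings (\emph{dcpo}s). The second consists of the \emph{sequential functionals}: the closed terms, up to observational equivalence, of the calculus $\LCF^\Omega$ in which every function $\N\to\N$ has a name. The second model goes back to Sazonov's strategies \cite{Sa76,Sa07}. It can also be obtained from games \cite{AJM,HO,Nickau} or from sequential procedures \cite{LN,NS}.

The two models have the same finite elements, so comparing them amounts to asking which increasing sequences of sequential functionals have sequential limits. Normann \cite{N06} found a sequence of pure type 3 that does not. Normann and Sazonov \cite{NS} found one of type $(\iota,\iota\to\iota)\to\iota$, and they showed that a least upper bound of a sequence need not be its pointwise limit. In the positive direction, Normann \cite{N18} proved that all limits are sequential at the types $(\iota\to\iota)^n\to\iota$. This completed the list of types at which \emph{every} sequence has a sequential limit. It left open \emph{which} sequences have one at the other types.

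We answer this question. It is observed in \cite{N18} that the known counterexamples use procedures that are nested more and more deeply to the left, that is, inside the arguments of their queries. Our main result, Theorem \ref{main}, is that this is the only obstruction, at any type. The limit is sequential exactly when the members of the sequence have procedures whose left nesting is bounded at each input. The theorem of \cite{N18} follows, since at its types a uniform bound is always available.

We also settle two questions from the last section of \cite{N18}. The first comes from \cite[Section 7]{NS}. Two \emph{finite} sequential functionals with a sequential upper bound are known to have a least one \cite{Sa07,NS}, and the question is whether this holds for arbitrary sequential functionals. We prove that it does, even for infinite sets (Theorem \ref{bc}). The second is whether the functionals with a fixed bound on the left nesting form a \emph{dcpo}, as was thought likely in \cite{N18}. We show that, apart from the class of constants, this happens only when the type is of the kind treated there and the bound is no restriction (Theorem \ref{fixed}). A uniform bound makes the limit sequential, but the limit need not obey any bound at all.

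Our criterion asks for one sequence of procedures that works for all inputs. In Section \ref{sec:tree} we show that the procedures cannot be allowed to depend on the input, and indeed that no Borel criterion exists.

\section{Sequential procedures and functionals}

Every type has the form $\sigma=(\sigma_1,\dots,\sigma_p\to\iota)$ with $p\ge0$. We write $\F(\sigma)$ for the set of sequential functionals of type $\sigma$, where $\F(\iota)=\N_\bot$. An \emph{input} is a tuple $\xi\in\F(\sigma_1)\times\dots\times\F(\sigma_p)$. We regard functionals as partial maps from inputs to $\N$, ordered by inclusion $\sqsubseteq$, and we write $\bigcup$ for pointwise limits. At any type, $K_c$ is the constant functional with value $c$. Expressions such as $\{0\mapsto0,1\mapsto1\}$ denote strict functions, where $f$ is \emph{strict} if $f(\bot)=\bot$.

\begin{defi}
Let $\vec x$ be variables of types $\sigma_1,\dots,\sigma_p$. The \emph{procedures} in $\vec x$, or of type $\sigma$, are given coinductively. A procedure is either a constant $c\in\N_\bot$ or has the form
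\[
P=\cas{q}{a\Rightarrow P_a}_{a\in\N},\qquad q=x_i(\lambda\vec y_1.Q_1,\dots,\lambda\vec y_r.Q_r).
\]
Here the \emph{query} $q$ is well typed of type $\iota$, each $P_a$ is a procedure in $\vec x$, and each \emph{argument} $Q_j$ is a procedure in $\vec x,\vec y_j$. Bound variables may be renamed freely.

Reading the clauses inductively, with almost all $P_a$ equal to $\bot$, gives the \emph{finite} procedures and queries. We write $P\preceq P'$ if $P$ arises from $P'$ by replacing subprocedures with $\bot$, and likewise for queries.
\end{defi}

We use the following standard facts; see \cite[Chapters 6 and 7]{LN} and \cite{NS,Sa07}.
\begin{enumerate}[label=(F\arabic*)]
\item The sequential functionals are monotone and form an extensional model of $\LCF^\Omega$, in which a recursive definition denotes the union of its finite iterates. The elements of $\F(\sigma)$ are exactly the interpretations $\sem P$ of procedures of type $\sigma$. In the notation above, $\sem c(\xi)=c$ and
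\[
\sem q(\xi)=\xi_i\big(\lambda\eta.\sem{Q_1}(\xi,\eta),\dots,\lambda\eta.\sem{Q_r}(\xi,\eta)\big).
\]
Moreover $\sem P(\xi)=\sem{P_a}(\xi)$ if $\sem q(\xi)=a\in\N$, and $\sem P(\xi)=\bot$ if $\sem q(\xi)=\bot$.
\item $\sem P=\bigcup\{\sem C: C\preceq P,\ C\text{ finite}\}$. Hence the union of a $\preceq$-increasing sequence of procedures denotes the union of their interpretations.
\item On $\N_\bot$, let $\pi_k$ fix $0,\dots,k$ and send everything else to $\bot$. At higher types let $(\pi_kF)(\xi)=\pi_k(F(\pi_k\xi))$. Then $\pi_k$ is sequential and idempotent and has finite range, $\pi_kF\sqsubseteq\pi_{k+1}F$, and $F=\bigcup_k\pi_kF$.
\item Let $\pi_kP$ be $P$ with all constants $a>k$, and all branches labelled by an $a>k$, replaced by $\bot$ throughout. Then $\sem{\pi_kP}=\pi_k\sem P$.
\end{enumerate}

A \emph{$k$-input} is an input fixed by $\pi_k$. There are finitely many of these for each $k$. An input is \emph{finite} if it is a $k$-input for some $k$. We let $G\sqcap H$ be the intersection of $G$ and $H$, which is computed by evaluating both and comparing the values.

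The \emph{main tree} of $P$ is the part reached from the root without entering an argument. A \emph{path} of $P$ is a sequence $(q_1,a_1),\dots,(q_m,a_m)$ of queries and answers leading through the main tree to a leaf $v\in\N$. By (F1) and (F2), $\sem P(\xi)=v$ exactly when there is a path to $v$ with $\sem{q_j}(\xi)=a_j$ for all $j$.

\begin{defi}
We define the truncation $P|d$ as follows. Constants are left unchanged. If $P=\cas q{a\Rightarrow P_a}$, then $P|0=\bot$ and
\[
P|(d+1)=\cas{q|(d+1)}{a\Rightarrow P_a|(d+1)},
\]
where $q|(d+1)$ is $q$ with each argument $Q_j$ replaced by $Q_j|d$.

We put $\sem P_d=\sem{P|d}$, and say that $P$ has \emph{depth} $\le d$ if $P=P|d$. The same notions apply to queries, with $\sem q_0=\bot$. We let $\Lb^d(\sigma)$ be the set of functionals with a procedure of depth $\le d$.
\end{defi}

Thus $\sem P=\bigcup_d\sem P_d$, and $\Lb^0$ consists of the constants. A left bound $d$ in the sense of \cite{N18} corresponds to depth $d+1$.

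\begin{rem}\label{alg}
Suppose that a deterministic, possibly non-effective, algorithm computes $F(\xi)$ by asking successively for values $G(\xi)$ with $G\in\Lb^d$, diverging if such a value is $\bot$. Then $F\in\Lb^d$. To see this, replace each $G$ by the queries of a procedure for it and form the tree of all runs. Put $\bot$ wherever no further query or output appears.
\end{rem}

Call $\sigma$ \emph{unary of rank $n$} if $n$ of the types $\sigma_i$ are $\iota\to\iota$ and the others are $\iota$. The next lemma is Normann's strictness argument \cite[Section 2]{N18}, applied directly to infinite procedures.

\begin{lem}\label{unary}
If $\sigma$ is unary of rank $n$, then $\F(\sigma)=\Lb^{n+1}(\sigma)$.
\end{lem}
\begin{proof}
Let $x_1,\dots,x_n$ be the function variables. For $S\subseteq\{1,\dots,n\}$, call $\xi$ \emph{$S$-strict} if $\xi_i$ is strict for all $i\in S$. We show by downward induction on $|S|$ that each $\sem P$ agrees on $S$-strict inputs with a member of $\Lb^{n+1-|S|}$. The lemma is the case $S=\emptyset$.

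Run through $P$, treating its queries as follows. A ground variable is asked for directly. For $x_i(Q)$ with $i\in S$, first run $Q$ by the same algorithm, and if it returns $c\in\N$, ask for $x_i(c)$. For $x_i(Q)$ with $i\notin S$, ask for $x_i(G)$, where $G\in\Lb^{n-|S|}$ agrees with $\sem Q$ on $(S\cup\{i\})$-strict inputs. This gives the right answer, because $\xi_i$ is either strict or constant.

On an $S$-strict input $\xi$, any value returned is therefore correct. If $\sem C(\xi)\in\N$ for a finite $C\preceq P$, the algorithm does return, by induction on $C$. Now use (F2) and Remark \ref{alg}.
\end{proof}

\section{The main Theorem}

\subsection{Theorems and Key Lemma}

In this section $\sigma$ is an arbitrary type.

\begin{defi}
Let $F$ be a partial map from inputs to $\N$. A sequence $\{P_l\}_{l\in\N}$ of procedures is \emph{pointwise left bounded on $F$} if, whenever $F(\xi)\in\N$, there is a $d$ such that $\sem{P_l}_d(\xi)=F(\xi)$ for all but finitely many $l$.
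\end{defi}

\begin{thm}\label{main}
Let $\{F_l\}_{l\in\N}$ be an increasing sequence in $\F(\sigma)$, and let $F=\bigcup_lF_l$.
\begin{enumerate}[label=\alph*)]
\item $F$ is sequential if and only if there are procedures $P_l$ with $\sem{P_l}=F_l$ that are pointwise left bounded on $F$.
\item The sequence has a least upper bound in $\F(\sigma)$ if and only if there are procedures $P_l$ with $\sem{P_l}\sqsupseteq F_l$ that are pointwise left bounded on $F$.
\end{enumerate}
\end{thm}

\begin{cor}\label{uniform}
For all $\sigma$ and $d$, the union of a directed subset of $\Lb^d(\sigma)$ is sequential. In particular, $\F(\sigma)$ is a dcpo when $\sigma$ is unary.
\end{cor}
\begin{proof}
By (F3) the directed set contains an increasing sequence $\{F_k\}$ in which each $\pi_kF_k$ is as large as possible. This sequence has the same union as the set. Apply Theorem \ref{main} a) to procedures of depth $\le d$. The last statement follows by Lemma \ref{unary}.
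\end{proof}

Part b) of the theorem rests on the following solution to the problem from \cite{NS}.

\begin{thm}\label{bc}
Every nonempty subset of $\F(\sigma)$ has a greatest lower bound in $\F(\sigma)$. Consequently, every subset with an upper bound in $\F(\sigma)$ has a least upper bound in $\F(\sigma)$.
\end{thm}

The difficulty in Theorem \ref{main} is that a bound on the depth does not bound the \emph{length} of the evaluation of $P_l$ on a fixed input. We will shorten evaluations at the price of a controlled increase in depth.

\begin{defi}
$P'$ is an \emph{$e$-variant} of $P$ if $\sem{P'}=\sem P$ and $\sem P_d\sqsubseteq\sem{P'}_{d+e}$ for all $d$.
\end{defi}

An $e$-variant is also an $e'$-variant for $e'\ge e$, and an $e'$-variant of an $e$-variant is an $(e+e')$-variant. We obtain an $e$-variant of $P$ if we replace the branches at its root by $e$-variants. The same holds if we replace any arguments of queries in its main tree by $e$-variants.

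\begin{lem}[Key Lemma]\label{key}
Let $k,d\in\N$ and let $B$ be a finite procedure of type $\sigma$. There are a number $e$ and a finite set $\mathcal C$ of finite procedures with the following property. For every $P\succeq B$ there are an $e$-variant $P'$ of $P$ and a $C\in\mathcal C$ such that
\[
B\preceq C\preceq P'\qquad\text{and}\qquad\pi_k\sem P_d\sqsubseteq\sem C.
\]
\end{lem}

The point is that $e$ and $\mathcal C$ do not depend on $P$.

\subsection{Delayed choice}

Suppose that procedures $Q_j$ have a common finite part $C$, and that a procedure $E$ is to choose between them. We can start running $C$ and consult $E$ only when $C$ does not tell us how to continue.

\begin{defi}
Let $C$ be a finite procedure in $\vec x,\vec y$, let $Q_j\succeq C$ for $j\in\N$, and let $E$ be a procedure in $\vec x$. We define $C\langle E;\{Q_j\}\rangle$ by recursion on $C$.
\begin{enumerate}
\item If $C=\bot$, it is $E$ with each leaf $j\in\N$ of the main tree replaced by $Q_j$.
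\item If $C\in\N$, it is $C$.
\item Otherwise $C$ and all the $Q_j$ begin with a query to the same variable. We keep this variable and apply the construction, with the same $E$, to each argument and each branch.
\end{enumerate}
For a finite query $s$ and queries $q_j\succeq s$, we define $s\langle E;\{q_j\}\rangle$ argument by argument.
\end{defi}

\begin{lem}\label{delay}
Let $W=C\langle E;\{Q_j\}\rangle$. The following hold, also with queries in place of $C$ and the $Q_j$.
\begin{enumerate}[label=\alph*)]
\item $C\preceq W$, and $W$ is $\preceq$-monotone in $E$.
\item If $\sem E(\xi)=\bot$, then $\sem W(\xi,\eta)=\sem C(\xi,\eta)$ for all $\eta$.
\item If $\sem E_d(\xi)=j\in\N$, $C$ has depth $\le e$ and $d'\ge d+e$, then $\sem W_{d'}(\xi,\eta)=\sem{Q_j}_{d'}(\xi,\eta)$ for all $\eta$. In particular, $\sem E(\xi)=j$ implies $\sem W(\xi,\eta)=\sem{Q_j}(\xi,\eta)$.
\end{enumerate}
\end{lem}
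\begin{proof}
We use induction on $C$, for all $\vec y$ and $\eta$ at once. If $C=\bot$, then $W$ runs $E$ and then the selected $Q_j$, while $W|d'$ runs $E|d'$ and then $Q_j|d'$. The case $C\in\N$ is trivial. In the third case we use (F1) and the induction hypothesis. Entering an argument extends $\eta$, but it does not change $\xi$, and so does not change the value of $E$. For c), it lowers both $d'$ and $e$ by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bc}]
Let $\mathcal H\subseteq\F(\sigma)$ be nonempty. Closing $\mathcal H$ under $\sqcap$ does not change its lower bounds, so assume that it is closed. The set $\{\pi_kH:H\in\mathcal H\}$ is then finite and downward directed. Let $G_k=\pi_kH_k$, with $H_k\in\mathcal H$, be its least element.

Each $G_k$ is a lower bound of $\mathcal H$, and $G_k\sqsubseteq\pi_kH_{k+1}\sqsubseteq G_{k+1}$. Any sequential lower bound $L$ satisfies $\pi_kL\sqsubseteq G_k$ for all $k$. So it suffices to prove that $\bigcup_kG_k$ is sequential.

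Let $P_k$ be a procedure for $H_k$. The finite procedures below $\pi_kP_k$ have finitely many interpretations, and these form a directed set. By (F2) and (F4) there is therefore a finite $C_k\preceq P_k$ with $\sem{C_k}=G_k$. For $m\in\N$ define
\[
T^m_{m+1}=\bot,\qquad T^m_k=C_k\langle T^m_{k+1};\{P_k\}\rangle\quad(k\le m),
\]
where $\{P_k\}$ is the constant family.

We claim that $\sem{T^m_k}=G_m$ for all $k\le m$. For $k=m$ this is Lemma \ref{delay} b). Suppose it holds for $k+1$. If $G_m(\xi)\in\N$, then $\sem{T^m_k}(\xi)=H_k(\xi)=G_m(\xi)$. If $G_m(\xi)=\bot$, then $\sem{T^m_k}(\xi)=G_k(\xi)=\bot$. This proves the claim.

By Lemma \ref{delay} a), $T^m_0\preceq T^{m+1}_0$. The union of the procedures $T^m_0$ thus denotes $\bigcup_mG_m$. For the second statement, take the greatest lower bound of the set of upper bounds.
\end{proof}

\subsection{Contracting paths}

We now show that queries along a path that share a finite part can be merged into a single query.

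\begin{lem}\label{contract}
Let $(q_1,a_1),\dots,(q_m,a_m)$ be a path of $P$ to the leaf $v$. Let $s_j\preceq q_j$ be finite queries of depth $\le e$ such that $s_j=s_{j'}$ implies $a_j=a_{j'}$. Let $j_1<\dots<j_r$ be the positions at which a query occurs for the first time in $s_1,\dots,s_m$.

There are queries $q_i^*\succeq s_{j_i}$ such that, for every $e$-variant $R$ of $P$, the following procedure $\Test(R)$ is also an $e$-variant of $P$:
\begin{quote}
Ask $q_1^*,\dots,q_r^*$ in turn. As soon as some $q_i^*$ gets an answer other than $a_{j_i}$, continue with $R$. If this never happens, output $v$.
\end{quote}
\end{lem}
\begin{proof}
Let $E$ ask $q_1,\dots,q_m$ in turn. It outputs $j$ as soon as $q_j$ gets an answer other than $a_j$, and it outputs $0$ if this never happens. Put $q_{i,j}=q_j$ if $1\le j\le m$ and $s_j=s_{j_i}$, and put $q_{i,j}=q_{j_i}$ for all other $j\in\N$. Define
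\[
q_i^*=s_{j_i}\langle E;\{q_{i,j}\}_j\rangle .
\]

Suppose that $\sem P_d(\xi)=u\in\N$. Then $\sem E_d(\xi)$ is a number $j$, and by Lemma \ref{delay} c) we have $\sem{q_i^*}_{d+e}(\xi)=\sem{q_{i,j}}_{d+e}(\xi)$ for all $i$. We evaluate $\Test(R)|(d+e)$ on $\xi$.

If $j=0$, every $q_i^*$ gets the answer $a_{j_i}$, and the output is $v=u$. If $j>0$, choose $i$ with $s_{j_i}=s_j$. For $i'<i$ we have $q_{i',j}=q_{j_{i'}}$ and $j_{i'}<j$, so $q^*_{i'}$ gets the expected answer. Then $q_i^*$ gets the answer of $q_j$, which is a number different from $a_j=a_{j_i}$. We continue with $R$, and $\sem R_{d+e}(\xi)=u$. Hence $\sem P_d\sqsubseteq\sem{\Test(R)}_{d+e}$ for all $d$.

It remains to show that $\sem{\Test(R)}\sqsubseteq\sem P$. A value obtained through $R$ is a value of $P$. So suppose that $\sem{q_i^*}(\xi)=a_{j_i}$ for all $i$. As we just saw, $\sem E(\xi)$ cannot be a positive number. If it were $\bot$, Lemma \ref{delay} b) would give $\sem{s_j}(\xi)=a_j$, and so $\sem{q_j}(\xi)=a_j$, for all $j$. But then $E$ would output $0$. Hence $\sem E(\xi)=0$, which means that $\xi$ follows the path and $\sem P(\xi)=v$.
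\end{proof}

\subsection{Proof of the Key Lemma}

We fix $k$ and use induction on $d$, for all types at once, with a subsidiary induction on $B$. Call $\xi$ \emph{relevant} if it is a $k$-input and $\sem P_d(\xi)\in\{0,\dots,k\}$. By monotonicity, $\pi_k\sem P_d\sqsubseteq\sem C$ holds as soon as $\sem C$ agrees with $\sem P_d$ on the relevant inputs.

If $B\in\N$, take $P'=C=B$. If $d=0$, take $P'=P$, with $C=P$ if $P\in\{0,\dots,k\}$ and $C=B$ otherwise. From now on let $d\ge1$.

\medskip\noindent\textbf{Claim.} \emph{For each finite query $b$ there are a number $e_0$ and a finite set $\mathcal S$ of finite queries with the following property. In any query $q\succeq b$ we can replace the arguments by $e_0$-variants, obtaining $q'$, and find $s\in\mathcal S$ with $b\preceq s\preceq q'$, so that}
\begin{equation}\label{star}
\text{if $\xi$ is a $k$-input and $\sem q_d(\xi)=a\in\N$, then $a\le k$ and $\sem s(\xi)=a$.}
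\end{equation}

To prove this, let $x_i$ be the head of $q$. Apply the Key Lemma for $d-1$ to each argument $Q_j$ of $q$, over the corresponding argument of $b$. This gives variants $Q_j'$ and finite procedures $C_j$, which we take as the arguments of $q'$ and $s$.

Let $\xi$ be a $k$-input and put $G_j=\lambda\eta.\sem{Q_j}_{d-1}(\xi,\eta)$. Since $\pi_k\xi=\xi$, we have $\sem q_d(\xi)=\xi_i(\vec G)=\pi_k(\xi_i(\pi_k\vec G))$ and
\[
\pi_kG_j=\lambda\eta.(\pi_k\sem{Q_j}_{d-1})(\xi,\eta)\sqsubseteq\lambda\eta.\sem{C_j}(\xi,\eta).
\]
This gives \eqref{star} and proves the Claim.

\medskip\noindent\emph{Case 1: $B=\cas b{a\Rightarrow B_a}$.} Then $P=\cas q{a\Rightarrow P_a}$. Apply the Claim to $q$. For $a\le k$, apply the subsidiary induction hypothesis to $P_a\succeq B_a$, obtaining $P'_a$ and $C_a$. For $a>k$, put $P'_a=P_a$ and $C_a=B_a$. Then
\[
P'=\cas{q'}{a\Rightarrow P'_a}\qquad\text{and}\qquad C=\cas s{a\Rightarrow C_a}
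\]
are as required, by \eqref{star}. Here $e$ is the largest of the finitely many numbers involved, and $C$ ranges over a finite set that does not depend on $P$.

\medskip\noindent\emph{Case 2: $B=\bot$.} There are finitely many queries $b$ all of whose arguments are $\bot$, and every query extends one of them. Choose $e_0$ and $\mathcal S$ that serve all these $b$, and let $e_1$ bound the depth of the members of $\mathcal S$.

Apply the Claim at every node of the main tree of $P$. This gives an $e_0$-variant $\hat P$ of $P$ in which every query of the main tree comes with a chosen finite part from $\mathcal S$. Let $\xi^1,\dots,\xi^N$ be the relevant inputs. Along the path of $\xi^t$ in $\hat P$, the chosen parts $s_j$ and the answers $a_j$ satisfy
\[
\sem{s_j}(\xi^t)=a_j\le k
\]
by \eqref{star}. So Lemma \ref{contract} applies to $\hat P$ and this path, and it yields an operation $\Test_t$. Put
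\[
P'=\Test_1(\Test_2(\cdots\Test_N(\hat P)\cdots)).
\]
By $N$ applications of that lemma, $P'$ is an $e_1$-variant of $\hat P$. It is therefore an $(e_0+e_1)$-variant of $P$.

Define $C\preceq P'$ by making three replacements in the tests. Replace each $q_i^*$ by $s_{j_i}$, each branch for an answer $>k$ by $\bot$, and each copy of the final $\hat P$ by $\bot$. The main tree of $C$ has height at most $N|\mathcal S|$, its queries lie in $\mathcal S$, and it uses only answers and outputs $\le k$. Since $N$ is at most the number of $k$-inputs, $C$ belongs to a finite set that does not depend on $P$.

Finally, we run $C$ on a relevant input $\xi$. Suppose that the run arrives at the test for $\xi^t$. If $\xi$ and $\xi^t$ have the same path in $\hat P$, the test outputs $\sem P(\xi)$. Otherwise, let $j$ be the first position at which their answers differ. The two paths share their first $j$ queries. The values of $s_1,\dots,s_{j-1}$ agree on $\xi$ and $\xi^t$, while $s_j$ takes two different values $\le k$. Hence $s_j$ occurs for the first time at position $j$. The run leaves the test there and arrives at the next one.

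Since $\xi$ is one of the $\xi^t$, we get $\sem C(\xi)=\sem P(\xi)$. This ends the proof of the Key Lemma.\qed

\subsection{Normal forms and limits}

\begin{thm}[Normal form]\label{nf}
For each type $\sigma$ there are finite sets $\mathcal C_0,\mathcal C_1,\dots$ of finite procedures with the following property. For every procedure $P$ of type $\sigma$ there are $C_0\preceq C_1\preceq\cdots$ with $C_k\in\mathcal C_k$ and
\[
\pi_k\sem P_k\sqsubseteq\sem{C_k}\sqsubseteq\sem P\qquad\text{for all }k.
\]
\end{thm}
\begin{proof}
Start with $\mathcal C_{-1}=\{\bot\}$ and $e_{-1}=0$. At step $k$, apply the Key Lemma to $k$, to $d=k+e_{k-1}$ and to each $B\in\mathcal C_{k-1}$. Let $\mathcal C_k$ be the union of the resulting sets, and let $e_k-e_{k-1}$ be the largest of the resulting numbers.

Given $P$, put $P^{-1}=P$ and $C_{-1}=\bot$. Suppose that $P^{k-1}\succeq C_{k-1}$ is an $e_{k-1}$-variant of $P$. The Key Lemma gives an $e_k$-variant $P^k$ of $P$ and a $C_k\in\mathcal C_k$ with $C_{k-1}\preceq C_k\preceq P^k$ and
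\[
\pi_k\sem P_k\sqsubseteq\pi_k\sem{P^{k-1}}_{k+e_{k-1}}\sqsubseteq\sem{C_k}\sqsubseteq\sem{P^k}=\sem P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\{P_l\}$ is pointwise left bounded on $F$. Let $C^l_0\preceq C^l_1\preceq\cdots$ be given by Theorem \ref{nf} for $P_l$. By K\"onig's lemma there are $C_0\preceq C_1\preceq\cdots$ such that, for each $k$, we have $C_k=C^l_k$ for infinitely many $l$. Let $P$ be their union.

Let $F(\xi)=v\in\N$. By (F3) there is a finite input $\xi'\sqsubseteq\xi$ with $F(\xi')=v$. Choose $k\ge v$ so large that $\xi'$ is a $k$-input and $\sem{P_l}_k(\xi')=v$ for almost all $l$. For one such $l$ we have $C^l_k=C_k$, and hence $\sem{C_k}(\xi')=v$. Thus $F\sqsubseteq\sem P$.

Together with Theorem \ref{bc}, this proves that the condition in b) is sufficient. In a), each $\sem{C_k}$ is moreover below some $\sem{P_l}=F_l$, so $\sem P=F$.

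The condition in b) is necessary, since we may take every $P_l$ to be one procedure for the least upper bound.

For necessity in a), let $F=\sem P$, and write $P$ as the union of finite procedures $\bot=C_0\preceq C_1\preceq\cdots$. By (F4), each $\sem{C_j}$ is fixed by some $\pi_k$. As there are finitely many $k$-inputs, $\sem{C_j}\sqsubseteq F_l$ for all large $l$. Let $j(l)$ be the largest $j\le l$ with $\sem{C_j}\sqsubseteq F_l$. Then $j(l)\to\infty$.

Take any procedure $E_l$ for $F_l$ and put $P_l=C_{j(l)}\langle E_l;\{P\}\rangle$. By Lemma \ref{delay}, $\sem{P_l}=F_l$ and $C_{j(l)}\preceq P_l$. If $F(\xi)\in\N$, then $\sem{C_j}(\xi)=F(\xi)$ for some $j$, and the depth of $C_j$ is the required bound.
\end{proof}

\section{Fixed left bounds}

Corollary \ref{uniform} does not say that the limit stays in $\Lb^d(\sigma)$. Usually it does not, and there need not even be an upper bound there.

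\begin{thm}\label{fixed}
Let $d\ge1$. Then $\Lb^d(\sigma)$ is a dcpo if and only if $\sigma$ is unary of rank less than $d$. If $\sigma$ is not unary, some increasing sequence in $\Lb^2(\sigma)$ has no upper bound in $\bigcup_e\Lb^e(\sigma)$.
\end{thm}

A \emph{table} is a set of pairs $(\xi,v)$, where $\xi$ is a finite input and $v\in\N$. A functional $G$ \emph{realises} the table if $G(\xi)=v$ for all these pairs.

\begin{lem}\label{table}
If every finite part of a table is realised in $\Lb^d$, there is an increasing sequence in $\Lb^d$ all of whose upper bounds realise the table.
\end{lem}
\begin{proof}
The realisers in $\Lb^d$ of a finite part are closed under $\sqcap$, and under $\pi_k$ for large $k$. So there is a least one. The table is countable, and we take these least realisers along an increasing sequence of finite parts that exhausts it.
\end{proof}

\begin{lem}\label{exA}
For each $d\ge1$ there is a table $T_d$ of type $(\iota\to\iota)^d\to\iota$ that is not realised in $\Lb^d$, although all its finite parts are.
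\end{lem}
\begin{proof}
Let $g_a=\{0\mapsto0,\dots,a-1\mapsto0,\ a\mapsto1\}$, and let $T_1$ consist of $(K_0,0)$ and all pairs $(g_a,1)$. A finite part is realised by searching $f(0),\dots,f(k)$ for a $1$, with $k$ large. Conversely, suppose that a procedure of depth $1$ gives $0$ on $K_0$. Its path has finitely many queries $f(c)$, with $c\in\N_\bot$. For large $a$, the function $g_a$ answers each of these with $0$ or $\bot$. So the procedure does not give $1$ on $g_a$.

Let $T_{d+1}$ consist of $((K_0,\bot,\dots,\bot),0)$ and the pairs $((\{v\mapsto v\},\vec f),v)$ for $(\vec f,v)\in T_d$. Its finite parts are realised by functionals $f_0(G(\vec f))$ with $G\in\Lb^d$.

Suppose that a procedure of depth $\le d+1$ realises $T_{d+1}$. It is not constant, and its first query is defined on all inputs of the table. This query must be $f_0(R)$, with $R\in\Lb^d$ and $R(\{v\mapsto v\},\vec f)=v$ for $(\vec f,v)\in T_d$. So $\lambda\vec f.R(\mathrm{id},\vec f)$ realises $T_d$. But substituting the identity for a variable preserves each $\Lb^e$, by induction on $e$ and Remark \ref{alg}. This contradicts the induction hypothesis.
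\end{proof}

\begin{lem}\label{exB}
There is a table of type $(\iota,\iota\to\iota)\to\iota$ that is realised in no $\Lb^e$, although all its finite parts are realised in $\Lb^2$.
\end{lem}
\begin{proof}
We code a number $n\ge1$, a vector $y\in\N_\bot^n$ and unary functions $f_1,\dots,f_n$ by the binary function $h$ with
\[
h(0,t)=n,\qquad h(2i-1,t)=y_i,\qquad h(2i,t)=f_i(t)\qquad(1\le i\le n,\ t\in\N_\bot),
\]
and with value $\bot$ elsewhere. For each $n$ the table has two kinds of entries. We identify words with numerical codes.
\begin{itemize}
\item $(h_\alpha,0)$ for $\alpha\in\N_\bot^n$. Here $y=\alpha$. If $\alpha_i=\bot$ then $f_i=K_0$, and otherwise $f_i=\{0\mapsto0,1\mapsto0\}$.
\item $(h_w,1)$ for each nonempty word $w$ over $\{1,\dots,n\}$. Here $y_i$ is the longest prefix of $w$ ending in $i$, or the empty word if there is none. If $w$ ends in $i$ then $f_i=\{0\mapsto0,1\mapsto1\}$, and otherwise $f_i=\{0\mapsto0\}$.
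\end{itemize}

To realise a finite part, first ask for $n$. Then go through the words $w$ occurring for this $n$, in order of decreasing length. If $w$ ends in $i$, ask
\[
f_i(\text{if }y_i=w\text{ then }1\text{ else }0).
\]
Output $1$ as soon as an answer is $1$, and output $0$ at the end of the list. On $h_\alpha$ all answers are $0$. On $h_u$, no word listed before $u$ is a prefix of $u$. So the answers are $0$ until $u$ is reached, where the answer is $1$. This procedure has depth $2$.

For the lower bound, fix $n$. Let $|\alpha|$ be the number of defined entries of $\alpha$, and let $X_\alpha$ be the set of inputs of the table with this $n$ and with $y\sqsupseteq\alpha$. We prove by induction on $e$:
\begin{center}
if $|\alpha|+e<n$ and $G\in\Lb^e$ is defined throughout $X_\alpha$, then $G$ is constant on $X_\alpha$.
\end{center}
The lemma follows by taking $n>e$ and $|\alpha|=0$.

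The case $e=0$ is trivial. For $e\ge1$ it suffices to treat a single query $h(G_1,G_2)$ with $G_1,G_2\in\Lb^{e-1}$, since all members of $X_\alpha$ will then follow the same path. Suppose that this query is defined throughout $X_\alpha$. Then so is $G_1$, which therefore has a constant value $c\le2n$ there. If $c=0$, the query is constant. If $c=2i-1$, then $\alpha_i\ne\bot$ because $h_\alpha\in X_\alpha$, and again the query is constant.

Let $c=2i$, and suppose that the query is not constantly $0$. Then $G_2(h_w)=1$ for some $h_w\in X_\alpha$. Let $\alpha'\sqsupseteq\alpha$ be $\alpha$ with its $i$-th entry set to the $y_i$ of $h_w$. On $X_{\alpha'}$ the function $f_i$ is strict, so $G_2$ is defined throughout $X_{\alpha'}$. By the induction hypothesis it is constantly $1$ there. Since $|\alpha'|<n$, there is a $j\neq i$ with $\alpha'_j=\bot$. Then $h_{wj}\in X_{\alpha'}$, and at this input the query has the value $f_i(1)=\bot$. This is a contradiction.
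\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $\sigma$ be unary of rank $n$. If $n<d$, use Lemma \ref{unary} and Corollary \ref{uniform}. If $n\ge d$, use Lemmas \ref{table} and \ref{exA}, with the unused components of the inputs set to $\bot$.

If $\sigma$ is not unary, some $\sigma_i=(\tau_1,\dots,\tau_r\to\iota)$ has either $r\ge2$, or $r=1$ and $\tau_1\ne\iota$. Write $g[c]$ for $g(K_c,\dots,K_c)$, which is $g$ itself at type $\iota$. For a binary function $h$, let $\xi_h$ be the input with $i$-th component
\[
\lambda\vec g.\,h(g_1[0],g_r[1])
\]
and all other components $\bot$. If $h$ is finite, so is $\xi_h$.

If $H\in\Lb^e(\sigma)$, then $\lambda h.H(\xi_h)\in\Lb^e$. We prove this by induction on $e$, for all procedures in which $x_i$ is given the value above and all other variables are given constant values. A query with another head is then constant. A query with head $x_i$ becomes $h(G_1,G_2)$, where $G_1,G_2\in\Lb^{e-1}$ by the induction hypothesis. So Remark \ref{alg} applies.

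Conversely, $h(c,c)$ is the value at $\xi_h$ of the query $x_i[c]$, which has depth $1$. If $Q$ has depth $1$, then $h(c,Q)$ is the value of a query of depth $2$, namely
\[
x_i(K_c,\dots,K_c,\lambda\vec y.Q)\ \text{ if }r\ge2,\qquad
x_i(\lambda\vec y.\,\cas{y_1[0]}{0\Rightarrow c,\ 1\Rightarrow Q})\ \text{ if }r=1.
\]
The procedures in Lemma \ref{exB} need only these two forms. So that lemma holds at type $\sigma$, with the inputs $\xi_h$. By Lemma \ref{table} this gives the second statement, and also the first for $d\ge2$. For $d=1$, transfer $T_1$ in the same way, using $h(t,t')=f(t)$.
\end{proof}

\section{There is no Borel criterion}\label{sec:tree}

One might hope to let the procedures in Theorem \ref{main} depend on the input, so that the condition could be checked one input at a time. We show that this is impossible. In this section the type is $(\iota,\iota,\iota\to\iota)\to\iota$.

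\begin{thm}\label{tree}
To each nonempty tree $U\subseteq\N^{<\omega}$ we can assign an increasing sequence $\{F_k\}$, given by $\LCF$-terms computed uniformly from $U$, such that:
\begin{enumerate}[label=\alph*)]
\item if $U$ has an infinite branch, then $\bigcup_kF_k$ is sequential;
\item otherwise the sequence has no sequential upper bound.
\end{enumerate}
\end{thm}

The construction uses two known ingredients. One is the nest of calls $f(0,f(1,\dots))$, see \cite{Berger,Longley}; growing nests of calls also underlie the counterexamples of \cite{N06,NS}. The other is Curien's observation \cite{Curien} that the left-first and right-first versions of a Boolean connective cannot be separated sequentially.

\begin{proof}
Compare sequences of equal length coordinatewise, and let $T$ be the tree of all $s$ with $s\ge u$ for some $u\in U$. It is computable from $U$ and upward closed. By K\"onig's lemma, it has an infinite branch if and only if $U$ has one. We write $\varepsilon$ for its root.

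We split an input $x$ into the components
\[
h_n(t,t')=x(3n,t,t'),\qquad f_n(t,t')=x(3n+1,t,t'),\qquad g_n(t)=x(3n+2,t,0),
\]
and put $f_n^a(t)=f_n(0,f_n(1,\dots f_n(a,t)\dots))$. Let $[M=c]$ be $0$ if $M$ has the value $c$, and $\bot$ otherwise. Let $M\wedge M'$ be $0$ if both are $0$, and $\bot$ otherwise. Put
\[
X_n=[f_n(\bot,1)=1]\wedge[g_n(\bot)=1].
\]
For $s\in T$ of length $n$, define by simultaneous recursion
\begin{align*}
D_s(u_0,u_1)&=[h_n(1,1)=1]\wedge[h_n(u_0\wedge Y_{s,0},\ u_1\wedge X_n)=0],\\
Y_{s,j}&=Z_{s,j}\wedge[f_n(j,Y_{s,j+1})=0],\\
Z_{s,j}&=\begin{cases}D_{sj}\big([g_n(0)=0],[g_n(1)=0]\big)&\text{if }sj\in T,\\0&\text{otherwise.}\end{cases}
\end{align*}
These are sequential functionals of $x$ by (F1). Call the $k$-th iterate of the recursion \emph{stage $k$}. At any input the following hold. If the hypothesis holds at stage $k$, the conclusions hold at earlier stages, with $b<k$.
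\begin{enumerate}[label=(\roman*)]
\item If $D_s(u_0,u_1)=0$, then $u_0=Y_{s,0}=0$ or $u_1=X_n=0$. This is because $h_n(1,1)=1$ excludes $h_n(\bot,\bot)=0$.
\item If $Y_{s,0}=0$, there is a $b$ such that $f_n(b,\bot)=0$, $f_n(j,0)=0$ for $j<b$, and $Z_{s,j}=0$ for $j\le b$. Consequently $f_n^a(\bot)=0$ for $a\ge b$, and $f_n^a(0)=0$ for all $a$.
\end{enumerate}

Let $D=D_\varepsilon(0,0)$. Put $F_k(x)=f_0^k(1)$ if $D=0$ at stage $k$, and $F_k(x)=\bot$ otherwise. A term for $F_k$ can be computed from a finite part of $U$. By (i) and (ii) the sequence is increasing. Its union $F$ is defined exactly where $D=0$, with value $1$ if $X_0=0$ and value $0$ if $Y_{\varepsilon,0}=0$.

\medskip\noindent\emph{Proof of a).} Let $\alpha$ be an infinite branch of $T$, and define recursively
\[
H_n=f_n^{\alpha(n)}(g_n(H_{n+1})).
\]
Clearly $X_n=0$ implies $H_n=1$. Let $s$ be the initial segment of $\alpha$ of length $n$. We show by induction on the stage, for all $n$, that $Y_{s,0}=0$ implies $H_n=0$.

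Take $b$ as in (ii). If $b\le\alpha(n)$, we are done. Otherwise $Z_{s,\alpha(n)}=0$. By (i), either $g_n(0)=0$ and $Y_{s\alpha(n),0}=0$ at an earlier stage, or $g_n(1)=0$ and $X_{n+1}=0$. In both cases $g_n(H_{n+1})=0$, so $H_n=0$.

Hence $F$ is the sequential functional ``if $D=0$ then $H_0$''.

\medskip\noindent\emph{Proof of b).} Now $T$ is well founded. Let $h^0$, $h^1$, $f^*$ and $w_b$ be the least monotone binary functions with
\begin{gather*}
h^0(0,\bot)=h^1(\bot,0)=0,\qquad h^0(1,1)=h^1(1,1)=1,\qquad f^*(\bot,1)=1,\\
w_b(b,\bot)=0,\qquad w_b(j,0)=0\quad(j<b).
\end{gather*}
They are all sequential. An \emph{$n$-tail} is a choice of the components $h_m,f_m,g_m$ for $m\ge n$. We identify it with the input that is strict in its first argument, has these components, and has $\bot$ for the earlier ones; here $x(3m+2,t,t')=g_m(t)$. We write an $n$-tail as $(h_n,f_n,g_n;z)$, where $z$ is an $(n+1)$-tail.

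Put $z_n=(h^1,f^*,K_1;\bot)$. For $s\in T$ of length $n$, define by recursion on $T$
\[
A^1_s=\{z_n\},\qquad A^0_s=\bigcup_bW_{s,b},\qquad A_s=A^0_s\cup A^1_s,
\]
\[
W_{s,b}=\begin{cases}\{(h^0,w_b,\{c\mapsto0\};z):c\in\{0,1\},\ z\in A^c_{sb}\}&\text{if }sb\in T,\\\{(h^0,w_b,\bot;\bot)\}&\text{otherwise.}\end{cases}
\]

First we show by induction on $s$ that $D_{s'}(u_0,u_1)=0$ on $A^c_s$ whenever $s'\in T$, $s'\le s$ and $u_c=0$. For $c=1$ this is immediate. For $c=0$, consider an element of $W_{s,b}$ and let $j\le b$. If $s'j\in T$, then $sb\in T$, and $Z_{s',j}=0$ by the induction hypothesis. If not, $Z_{s',j}=0$ by definition. Hence $Y_{s',b}=\dots=Y_{s',0}=0$, and so $D_{s'}(u_0,u_1)=0$.

It follows that $F$ has the value $c$ on $A^c_\varepsilon$. Part b) is therefore a consequence of the following claim.

\medskip\noindent\textbf{Claim.} \emph{A sequential functional that is defined throughout $A_s$ is constant on $A_s$.}
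\medskip

We use induction on $s$. Suppose that a sequential $G$ is defined throughout $W_{s,b}$. Then $G$ is constant there. This is trivial if $sb\notin T$. Otherwise it follows from monotonicity and the induction hypothesis, applied to $\lambda z.G(h^0,w_b,K_0;z)$ on $A_{sb}$. The constant does not depend on $b$, since every $W_{s,b}$ has an element below $(h^0,K_0,K_0;z_{n+1})$.

Call a procedure or query \emph{eventually defined} if it is defined throughout $W_{s,b}$ for all large $b$. It then has a single \emph{eventual value}. It remains to prove the following, which we do by induction on $C$: if $P$ is eventually defined, $C\preceq P$ is finite and $\sem C(z_n)=v\in\N$, then the eventual value of $P$ is $v$.

This is clear for constants. Otherwise, let $q=x(Q_0,Q_1,Q_2)$ and $x(C_0,C_1,C_2)$ be the first queries of $P$ and $C$. It suffices to show that the eventual value of $q$ is $\sem q(z_n)$, since we can then apply the induction hypothesis to that branch. By strictness and the induction hypothesis, $Q_0$ has the eventual value $\sem{C_0}(z_n)$. So $q$ calls the same component at $z_n$ as on $W_{s,b}$ for large $b$. There are three possibilities.
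\begin{itemize}
\item The call is $g_n(Q_1)$. If $sb\notin T$, it is undefined on $W_{s,b}$. If $sb\in T$, it is defined throughout $W_{s,b}$ only if $Q_1$ is defined there and takes both values $0$ and $1$. So this case cannot occur.
\item The call is $f_n(Q_1,Q_2)$. Then $Q_1$ has an eventual value $j$. Considering $b>j$, we see that $Q_2$ has the eventual value $0$. But $\sem{C_2}(z_n)=1$, contrary to the induction hypothesis. So this case cannot occur either.
\item The call is $h_n(Q_1,Q_2)$. Then $Q_1$ is eventually defined. If $\sem q(z_n)=1$, then $\sem{C_1}(z_n)=1$, so $Q_1$, and hence $q$, has the eventual value $1$. If $\sem q(z_n)=0$, then $\sem{C_2}(z_n)=0$. So $Q_2$ cannot have the eventual value $1$, and $q$ has the eventual value $0$.\qedhere
\end{itemize}
\end{proof}

The trees with an infinite branch do not form a Borel set \cite[Section 27]{Kechris}. So, for sequences of $\LCF$-terms, neither of the two properties characterised in Theorem \ref{main} is Borel.

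\begin{cor}
There is an increasing sequence $\{F_l\}$ that has no sequential upper bound and yet satisfies the following. For each $\xi$ in the domain of $\bigcup_lF_l$ there is a $d$ such that almost every $F_l$ has a procedure $P$, depending on $\xi$, with $\sem P_d(\xi)\in\N$.
\end{cor}
\begin{proof}
By (F3), the condition need only be checked for the countably many finite $\xi$. In Theorem \ref{tree} each $F_l$ depends on a finite part of $U$. So the trees whose sequence satisfies the condition form a Borel set. By Theorem \ref{main} a), this set contains every tree with an infinite branch. It must therefore contain a well founded tree as well.
\end{proof}

\section{Conclusions and discussion}

At every type, $\F(\sigma)$ becomes a complete lattice when a top element is added. Directed completeness can thus fail in only one way: a directed set may have no sequential upper bound at all. For an increasing sequence this happens exactly when, however we choose the procedures, the left nesting is unbounded at some single input in the domain of the limit. At the types of \cite{N18} such nesting can always be avoided. The classes $\Lb^d(\sigma)$, on the other hand, supply no new \emph{dcpo}s for $d\geq1$, and by Theorem \ref{fixed} we cannot keep the depth bounded when passing to the limit.

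Two questions are left open. We have not addressed the remaining problem from \cite{NS,N18}, which is to describe the finite functionals that are least upper bounds of non-trivial increasing sequences. Also, the proof of Theorem \ref{tree} uses a ternary argument, and we do not know whether having a sequential limit is a Borel property at the type $(\iota,\iota\to\iota)\to\iota$.

\begin{thebibliography}{99}
\bibitem{AJM} S.~Abramsky, R.~Jagadeesan and P.~Malacaria, Full abstraction for PCF, \emph{Information and Computation} 163 (2000), 409--470.
\bibitem{Berger} U.~Berger, Minimisation vs.\ recursion on the partial continuous functionals, in \emph{In the Scope of Logic, Methodology and Philosophy of Science}, Vol.~1, Kluwer, 2002.
\bibitem{Curien} P.-L.~Curien, \emph{Categorical Combinators, Sequential Algorithms and Functional Programming}, 2nd ed., Birkh\"auser, 1993.
\bibitem{HO} J.~M.~E.~Hyland and C.-H.~L.~Ong, On full abstraction for PCF: I, II and III, \emph{Information and Computation} 163 (2000), 285--408.
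\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{Longley} J.~Longley, The recursion hierarchy for PCF is strict, \emph{Logical Methods in Computer Science} 14(3:8) (2018).
\bibitem{LN} J.~Longley and D.~Normann, \emph{Higher-Order Computability}, Springer, 2015.
\bibitem{Milner} R.~Milner, Fully abstract models of typed $\lambda$-calculi, \emph{Theoretical Computer Science} 4 (1977), 1--22.
\bibitem{Nickau} H.~Nickau, Hereditarily sequential functionals, in \emph{Logical Foundations of Computer Science}, LNCS 813, Springer, 1994.
\bibitem{N06} D.~Normann, On sequential functionals of type 3, \emph{Mathematical Structures in Computer Science} 16 (2006), 279--289.
\bibitem{N18} D.~Normann, The sequential functionals of type $(\iota\to\iota)^n\to\iota$ form a dcpo for all $n\in\N$, \emph{Logical Methods in Computer Science} 14(1:23) (2018); arXiv:1607.02970.
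\bibitem{NS} D.~Normann and V.~Yu.~Sazonov, The extensional ordering of the sequential functionals, \emph{Annals of Pure and Applied Logic} 163 (2012), 575--603.
\bibitem{Sa76} V.~Yu.~Sazonov, Expressibility of functionals in D.~Scott's LCF language, \emph{Algebra and Logic} 15 (1976), 192--206.
\bibitem{Sa07} V.~Yu.~Sazonov, Inductive definition and domain theoretic properties of fully abstract models for PCF and PCF$^+$, \emph{Logical Methods in Computer Science} 3(3:7) (2007).
\bibitem{Scott} D.~S.~Scott, A type-theoretical alternative to ISWIM, CUCH, OWHY, \emph{Theoretical Computer Science} 121 (1993), 411--440.
\end{thebibliography}

\end{document}
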